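# Stochastic resonance in spatially extended systems: when is the symmetric potential optimal?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Studies of stochastic resonance in reaction–diffusion systems have concluded that the peak signal-to-noise ratio (SNR) is largest when the two wells of the nonequilibrium potential have equal depth. This rule was obtained from two-state theory with Kramers rates, at noise levels where neither approximation is controlled. We examine it using the exact adiabatic SNR. For one mode in a quartic or harder double well, we prove that any tilt lowers the SNR at every noise intensity. For lattice media near the onset of bistability, including non-gradient activator–inhibitor media, we prove that the peak SNR follows a universal law whose only maximum is the symmetric configuration. For odd reaction terms the optimum lies exactly at zero bias. We also prove that the rule is false in general: the symmetric configuration can lose by an arbitrarily large factor, whether one varies a bias or the diffusivity.

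## I. Introduction

Noise can help a nonlinear system transmit a weak signal. This phenomenon, stochastic resonance (SR), occurs in settings that range from electronic circuits to sensory neurons [1], and it can be enhanced by coupling many bistable units [2]. In such a medium the two states are spatial patterns. Their relative stability is measured by Graham's nonequilibrium potential (NEP) [3].

Wio, Bouzat and von Haeften [4], following [5], studied the maximum $R_{\max}$ of the SNR over the noise intensity $\eta$ in an activator–inhibitor medium. Their main result is a design rule: the best value of a parameter, such as a threshold or a diffusivity, is the one that makes the NEP symmetric. They obtained it by evaluating a two-state formula [6] numerically with Kramers rates.

Similar behaviour was reported for noise-sustained patterns [7] and for a single biased unit [8]. Wio and Deza [9] noticed a small displacement of the optimum, and proposed equality of the two transition rates as the precise condition. In the other direction, Qiao *et al.* [10] found within two-state theory that reshaping one well can raise the SNR.

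The weak-noise approach has an intrinsic difficulty. For a barrier $\Delta\Phi$ it gives $R\propto\eta^{-2}e^{-\Delta\Phi/\eta}$, which peaks at $\Delta\Phi/\eta=2$. The quantity $R_{\max}$ therefore lies outside the range of Kramers' formula, and outside that of the rigorous small-noise theories of SR [11]. To our knowledge, the rule has not been proved at the resonance peak even for one unit.

Here we use neither Kramers rates nor a two-state master equation. We keep only the limits of weak and slow signals, which are also taken in [4].

Section II introduces the media and their NEP. In Section III we derive bounds on the exact SNR, prove the rule for one mode (Theorem 1) and for media near the onset of bistability (Theorem 2), and construct counterexamples (Theorem 3). Section IV contains the conclusions.

## II. Nonequilibrium Potential

### A. Brief review

Consider a medium on a finite lattice of any size and dimension, and collect its fields in a vector $U\in\mathbb R^N$. The dynamics is

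$$\dot U=-\mathcal T\nabla\Phi(U)+bA\cos\Omega t+\xi(t),\qquad \langle\xi(t)\xi(t')^{T}\rangle=2\eta\,\mathcal S\,\delta(t-t').\tag{1}$$

The constant matrix $\mathcal T$ need not be symmetric. Its symmetric part $\mathcal S$ has smallest eigenvalue $s>0$. For $A=0$ the stationary density is proportional to $e^{-\Phi/\eta}$, so $\Phi$ is the NEP [3]. Brackets denote averages with this density, and $c,C$ denote positive constants that may change from line to line.

Choose an order parameter $y=\ell\cdot U$ and put

$$\mu=\ell\cdot\mathcal T\ell,\qquad e=\mathcal T^{T}\ell/\mu .$$

Then $\ell\cdot e=1$, and $U=ye+z$ with $\ell\cdot z=0$. We call the directions $z$ transverse. The NEP $\Phi=\Phi_\lambda$ is smooth in $U$ and in a set of parameters $\lambda$. We assume the following, uniformly in $\lambda$.

**(A1)** $U\cdot\nabla\Phi\ge c|U|^2-C$, and $\|\nabla^2\Phi\|\le C(1+\min\{|U|^2,|\nabla\Phi|\})$.

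**(A2)** At every $U$, $\nabla^2\Phi\ge\kappa>0$ in the transverse directions.

At fixed $y$ the NEP then has a unique minimizer $U_*(y)$. Its value there is the reduced potential $\varphi_\lambda(y)$, whose critical points correspond to the stationary patterns.

Bistability begins at a cusp point. In Section III C we place this point at $\lambda=0$, $U=0$, and assume:

**(A3)** $U=0$ is the only stationary pattern of $\Phi_0$, $\nabla^2\Phi_0(0)e=0$, and $\varphi_0(y)=\varphi_0(0)+y^4/4+O(y^5)$.

Thus $e$ is the critical mode and $y$ is its amplitude. The coefficient $1/4$ only fixes the scale of $y$. We define

$$a=-\varphi_\lambda'(0),\qquad \varepsilon=-\varphi_\lambda''(0),\qquad h=a/\varepsilon^{3/2}.$$

To leading order in small $\varepsilon>0$, the medium is bistable for $|h|<2/\sqrt{27}$, and its wells have equal depth at $h=0$.

### B. Examples of nonequilibrium potentials

#### 1. Scalar reaction–diffusion model

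Let $\dot u=D\Delta u+f(u)$, where $\Delta$ is the lattice Laplacian. Here $\mathcal T=1$ and

$$\Phi=E(u)=\tfrac12\,u\cdot Lu-\sum_i\int_0^{u_i}f,\qquad L=-D\Delta .$$

Take either a cubic $f=gu-u^3$, or $f=-u+\tanh gu$ with $g>0$, a smooth counterpart of the step nonlinearity in [4]. Both are odd and satisfy $f'(u)\le f'(0)$ and $f'''(0)<0$.

Suppose that at $\lambda=0$ the lowest eigenvalue of $L$ is simple and equals $f'(0)$. Then $\nabla^2\Phi_0(U)\ge\nabla^2\Phi_0(0)\ge0$, and the last matrix has a one-dimensional kernel. Hence (A1)–(A3) hold. Source terms and nonzero boundary values add linear terms to $\Phi$, and can be included in $\lambda$.

#### 2. Three-component activator–inhibitor model

The model of [4,5] is

$$\dot u=D\Delta u+f(u)-\mathcal Gu-v,\qquad \dot v=\beta u-\gamma v,$$

where the symmetric kernel $\mathcal G\ge0$ comes from a slaved second inhibitor. Suppose that the positive definite noise matrix $Q$ satisfies $2\gamma Q_{uv}=\beta Q_u+Q_v$. The NEP found there can then be written as

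$$\Phi=\frac{2}{Q_u}E(u)+\frac{\gamma}{Q_v}\Big|v-\frac\beta\gamma u\Big|^2,\qquad \mathcal T=\frac12\begin{pmatrix}Q_u&2Q_{uv}\\0&Q_v\end{pmatrix},$$

with $L=-D\Delta+\mathcal G+\beta/\gamma$ in $E$. The preceding argument gives (A1)–(A3) for this non-gradient medium as well.

## III. Stochastic Resonance in Extended Media

### A. Preliminaries

The output is the two-valued signal $Y$, equal to 1 for $y>0$ and to 0 otherwise. It is read from the full dynamics (1), and is not assumed to be Markovian.

A static signal $A$ changes the NEP by $-AM$, where $M=U\cdot\mathcal T^{-1}b$. The static susceptibility is therefore $\chi=\mathrm{Cov}(Y,M)/\eta$. In the limit $A\to0$ followed by $\Omega\to0$, linear response theory [1] gives

$$R=\frac{\pi A^2\chi^2}{2\int_{-\infty}^\infty \mathrm{Cov}(Y_0,Y_t)\,dt}.$$

For a two-state Markov output this is the formula used in [4]. From now on we measure $R$ in units of $\pi A^2/4$, and write $R_{\max}=\sup_\eta R$.

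The generator $\mathcal L$ of the unforced dynamics satisfies

$$\langle f(-\mathcal Lg)\rangle=\eta\langle\nabla f\cdot\mathcal T^T\nabla g\rangle .$$

Let $\mathcal E(f)=\eta\langle\nabla f\cdot\mathcal S\nabla f\rangle$, and let $w$ solve $-\mathcal Lw=Y-\langle Y\rangle$. By (A1), $\mathcal L\Phi\le-1$ outside a ball. The standard Lyapunov bound [12] then gives a solution with $|w|\le C(1+|\Phi|)$, which justifies the integrations by parts below. Since $\int_0^\infty\mathrm{Cov}(Y_0,Y_t)dt=\mathrm{Cov}(Y,w)=\mathcal E(w)$, we have

$$R=\frac{\mathrm{Cov}(Y,M)^2}{\eta^2\,\mathcal E(w)}.\tag{2}$$

We use the following notation.

- $\rho$ is the density of $y$, and $p_\pm$ are the probabilities of its two signs.
- $\Delta_M=\langle M|+\rangle-\langle M|-\rangle$, so that $\mathrm{Cov}(Y,M)=p_+p_-\Delta_M$.
- $j(y)=p_+^{-1}\int_y^\infty\rho$ for $y>0$, and $j(y)=p_-^{-1}\int_{-\infty}^y\rho$ for $y<0$.
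- $J=p_+p_-\,j$, so that $J'=-(Y-p_+)\rho$.

Finally, define

$$G=\frac{\left(\int j\,dy\right)^2}{\int j^2/\rho\;dy},\qquad \delta(y)=\kappa^{-2}\big\langle\,|\nabla^2\Phi\,e|^2\,\big|\,y\big\rangle.\tag{3}$$

**Proposition.** *Assume (A1) and (A2).*

*(i) Let $P_0=\mathrm{Prob}(|y|<y_0)$, for any $y_0>0$. With $C$ depending only on $\mathcal T,\ell,b$,*

$$R\le\frac C\eta,\qquad R\le\frac C\eta\,\frac{\Delta_M^2}{y_0^2}\,\frac{P_0}{(1-P_0)^2}.\tag{4}$$

*(ii) The output noise satisfies*

$$\left|\sqrt{\mathcal E(w)}-\Big(\int\frac{J^2}{\eta\mu\rho}\Big)^{1/2}\right|\le\Big(\int\frac{J^2\delta}{\eta s\rho}\Big)^{1/2}.\tag{5}$$

*Proof.* For any $g$ we have $\mathrm{Cov}(Y,g)=\eta\langle\nabla g\cdot\mathcal T^T\nabla w\rangle$. Hence

$$\mathrm{Cov}(Y,g)^2\le C\eta\langle|\nabla g|^2\rangle\,\mathcal E(w).$$

The choice $g=M$ gives the first bound in (4). For the second, let $g$ be $y$ clipped to $[-y_0,y_0]$. Then $\mathrm{Cov}(Y,g)\ge p_+p_-y_0(1-P_0)$ and $\langle|\nabla g|^2\rangle=|\ell|^2P_0$.

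For (ii) we use conditional averages, as in the theory of effective dynamics [13]. The function $\bar f(y)=\langle f|y\rangle$ satisfies

$$\bar f'=\langle\partial_ef|y\rangle-\eta^{-1}\mathrm{Cov}(f,\partial_e\Phi\,|\,y).$$

By (A2), the Brascamp–Lieb inequality [14] gives $\mathrm{Var}(f|y)\le(\eta/\kappa)\langle|\nabla f|^2|y\rangle$. Applying it to both $f$ and $\partial_e\Phi$, we get

$$\big|\bar f'-\langle\partial_ef|y\rangle\big|\le\delta(y)^{1/2}\,\langle|\nabla f|^2|y\rangle^{1/2}.\tag{6}$$

Define $w_0(y)$ by $w_0'=J/(\eta\mu\rho)$, so that $\mathcal E(w_0)=\int J^2/(\eta\mu\rho)$. Since $\mathcal T^T\ell=\mu e$,

$$\langle f(-\mathcal Lw_0)\rangle=\int J\,\langle\partial_ef|y\rangle\,dy,\qquad \langle f(-\mathcal Lw)\rangle=\int J\bar f'\,dy .$$

Subtract these identities with $f=w_0-w$, and use (6):

$$\mathcal E(f)\le\Big(\int J^2\delta/\rho\Big)^{1/2}\Big(\frac{\mathcal E(f)}{\eta s}\Big)^{1/2}.$$

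The triangle inequality for $\sqrt{\mathcal E}$ now gives (5). ∎

For a single unit, with $N=1$ and $\mathcal T=\ell=b=1$, we have $w=w_0$ and $R=G/\eta$ exactly. This is the classical quadrature for a correlation time [15]. We call $G$ the gain.

### B. Role of the NEP symmetry: one mode

Absorb the noise intensity into the potential, and let $G(h)$ be the gain of the density $\rho\propto e^{-W(x)+hx}$. Let $X>0$ be a random variable with density $r\propto e^{-W}$ on the half-line.

**Theorem 1.** *Let $W$ be even and $C^1$, with $W'(x)/x^3$ nondecreasing on $(0,\infty)$ and eventually positive. Then for all real $h$,*

$$G(h)\le G(0)\left[\vartheta+\frac{1-\vartheta}{\mathbb E\cosh hX}\right],\qquad\vartheta=\frac{8}{3\pi}<1.\tag{7}$$

*In particular, $G(h)<G(0)$ for $h\ne0$.*

The hypothesis holds for $W=(x^{2k}/2k-x^2/2)/\eta$, for every integer $k\ge2$ and every $\eta>0$.

*Proof.* The idea is to bound the gain by static averages over two copies of $X$, and to compare these with the pure quartic case.

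*Step 1: two copies.* Put $Z_\pm=\mathbb Ee^{\pm hX}$, $Z=\mathbb E\cosh hX$, $T_\pm(x)=\mathbb E[e^{\pm hX};X>x]$ and $T_0(x)=\mathrm{Prob}(X>x)$. For $x>0$,

$$\rho(\pm x)=\frac{r(x)e^{\pm hx}}{2Z},\qquad j(\pm x)=\frac{T_\pm(x)}{Z_\pm}.$$

The Cauchy–Schwarz inequality gives $T_+T_-\ge T_0^2$. Together with the arithmetic–geometric mean inequality, this yields

$$\int\frac{j^2}\rho=2Z\int_0^\infty\frac{j(x)^2e^{-hx}+j(-x)^2e^{hx}}{r(x)}\,dx\ \ge\ \frac{4Z}{Z_+Z_-}\int_0^\infty\frac{T_0^2}{r}\,dx,$$

with equality at $h=0$.

Let $X'$ be an independent copy of $X$. Write $m_k=\mathbb EX^k$, $\sigma=(X+X')/2m_1$ and $d=X-X'$. Then

$$Z_+Z_-=\mathbb E\cosh hd,\qquad \int j=\frac{\mathbb EXe^{hX}}{Z_+}+\frac{\mathbb EXe^{-hX}}{Z_-}=\frac{2m_1\,\mathbb E[\sigma\cosh hd]}{Z_+Z_-}.$$

Since $\mathbb E\sigma=1$, we have $\mathbb E[\sigma\cosh hd]=1+\mathbb E[\sigma(\cosh hd-1)]$. A second use of Cauchy–Schwarz therefore gives

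$$\frac{G(h)}{G(0)}\le\frac{(\mathbb E[\sigma\cosh hd])^2}{Z\;\mathbb E\cosh hd}\le\frac{1+\mathbb E[\sigma^2(\cosh hd-1)]}{Z}.$$

Expanding in powers of $h$, we see that (7) follows from

$$\mathbb E[\sigma^2d^{2k}]\le\vartheta\,m_{2k}\qquad(k\ge1).\tag{8}$$

*Step 2: comparison with the pure quartic.* Let $q(x)=q(0)e^{-x^4/4}$ be a probability density on $(0,\infty)$, with moments $q_k$. These satisfy

$$q_3=q(0),\qquad q_1=\tfrac{\sqrt\pi}{2}\,q_3,\qquad q_4=1,\qquad q_{k+4}=(k+1)q_k,$$

and numerically $q_1=0.6913\ldots$, $q_2=0.6759\ldots$. Both (8) and the hypothesis are invariant under rescaling of $X$, so we may assume $m_1=q_1$.

We use the sign-change method of [16]. For any $A_1,A_2>0$, the logarithm of $r/(A_1e^{-A_2x^4})$ has derivative $x^3(4A_2-W'/x^3)$, which can change sign only from $+$ to $-$. The sign pattern of $r-A_1e^{-A_2x^4}$ is therefore contained in $(-,+,-)$.

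Choose $A_1,A_2$ so that this difference is orthogonal to $x^{k-1}$ and $x^k$. It then either vanishes or has exactly two sign changes. Subtract from $x^{k+1}$ the combination of $x^{k-1}$ and $x^k$ that agrees with it at these two points. The result has signs $(+,-,+)$, so the integral of $x^{k+1}$ against the difference is nonpositive.

In terms of $\nu_k=m_k/q_k$, this says $\nu_{k+1}\nu_{k-1}\le\nu_k^2$. Since $\nu_0=\nu_1=1$,

$$\nu_k\ \text{is nonincreasing},\qquad \nu_4\le\nu_2^2.\tag{9}$$

For $k=1$ the comparison function is $q$ itself, and the argument works with any convex function $g$ in place of $x^2$. Thus

$$\mathbb Eg(X)\le\int_0^\infty g\,q\,dx .\tag{10}$$

*Step 3: proof of (8).* For $k=1$, (9) gives

$$\frac{\mathbb E[\sigma^2d^2]}{m_2}=\frac{m_4/m_2-m_2}{2q_1^2}\le\nu_2\,\frac{1/q_2-q_2}{2q_1^2}<0.842<\vartheta .$$

For $k\ge2$, note that $(X^2-X'^2)^2\le X^4$ when $X'<X$. Apply (10) to the convex function $X'\mapsto(X-X')_+^{2k-2}$, and use $q\le q(0)=q_3$:

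$$4q_1^2\,\mathbb E[\sigma^2d^{2k}]\le2\,\mathbb E\big[X^4(X-X')_+^{2k-2}\big]\le\frac{2q_3\,m_{2k+3}}{2k-1}.$$

By (9) and the log-convexity of the moments $q_k$,

$$\frac{m_{2k+3}}{m_{2k}}\le\frac{q_{2k+3}}{q_{2k}}=2k\,\frac{q_{2k-1}}{q_{2k}}\le2k\,\frac{q_3}{q_4}=2k\,q_3 .$$

Hence $\mathbb E[\sigma^2d^{2k}]/m_{2k}\le\frac{2}{\pi}\frac{2k}{2k-1}\le\frac8{3\pi}$. ∎

We apply this to the normal form $V_h(x)=x^4/4-x^2/2-hx$. Let $G(h,\theta)$ be the gain of $\rho\propto e^{-V_h/\theta}$, and define the peak SNR

$$F(h)=\sup_{\theta>0}\,G(h,\theta)/\theta .$$

For $h\ge0$, the values of $V_h$ on $|x|\le1/2$ exceed those on $[1,1.1]$ by at least $1/10$. The case $h\le0$ is the mirror image. The bounds (4) then show that $G/\theta\to0$ both as $\theta\to0$ and as $\theta\to\infty$, uniformly for bounded $h$. So the supremum is attained and $F$ is continuous. Theorem 1 gives

$$F(h)<F(0)\qquad\text{for all }h\ne0.\tag{11}$$

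### C. Role of the NEP symmetry: extended media

Near the cusp the barrier is of order $\varepsilon^2$, so the resonance occurs at $\eta\sim\varepsilon^2$. At this noise level the transverse fluctuations are small, while the ratio of barrier to noise remains arbitrary.

**Theorem 2.** *Assume (A1)–(A3) and $b\cdot\ell\ne0$, and put $K=(b\cdot\ell)^2/\mu$. Fix any $C_0,h_1>0$, and consider parameters with $\varepsilon>0$, $|\lambda|\le C_0\varepsilon$ and $|h|\le h_1$.*

*(a) As $\varepsilon\to0$, $\varepsilon^2R-KG(h,\theta)/\theta\to0$, uniformly in these parameters and in $\theta=\eta/\varepsilon^2\in(0,\infty)$. In particular,*

$$R_{\max}=K\varepsilon^{-2}\,[F(h)+o(1)].\tag{12}$$

*(b) Suppose that $\Phi_\lambda$ is even in $U$, and add a bias $-t\,n\cdot U$, where $n$ is a fixed vector with $n\cdot e\ne0$. For all sufficiently small $\varepsilon$,*

$$R_{\max}(t)<R_{\max}(0)\qquad\text{whenever }0<|t|\le h_1\varepsilon^{3/2}.$$

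*Proof of (a).* Put $x=y/\sqrt\varepsilon$, and mark quantities that refer to $x$ with a hat. In Steps 1 and 2 we take $\theta\le\theta_2$, with $\theta_2$ fixed but arbitrary.

*Step 1: the density.* Integration by parts in $z$ gives

$$-\eta\,y\,\rho'/\rho=\langle U\cdot\nabla\Phi\,|\,y\rangle-(N-1)\eta .$$

By (A1), the right side is at least $|y|$ when $|y|\ge y_1$, for a large fixed $y_1$.

For $|y|\le y_1$ we apply Laplace's method in $z$, with the domination supplied by (A2). Uniformly in this range,

$$\rho(y)\propto e^{-\varphi_\lambda(y)/\eta}\,\big[\det\nabla_z^2\Phi(U_*(y))\big]^{-1/2}(1+o(1)).$$

Expanding $\varphi_\lambda$, we obtain, for bounded $x$,

$$\hat\rho(x)/\hat\rho(0)=(1+o(1))\exp\{-[V_h(x)+O(\sqrt\varepsilon)]/\theta\}.\tag{13}$$

For $0\le y\le y_1$, (A3) gives $\varphi_0'(y)\ge cy^3$. Hence

$$\varphi_\lambda'(y)\ge cy^3-|a|-\varepsilon y-C|\lambda|y^2\ge\varepsilon^{3/2}\,(cx^3-h_1-Cx).$$

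This exceeds $\varepsilon^{3/2}$ once $x\ge x_1$, for a fixed $x_1$. Combining the two ranges of $y$,

$$\hat\rho(x')\le C\hat\rho(x)\,e^{-(x'-x)/\theta}\qquad(x_1\le x\le x'),\tag{14}$$

and likewise on the negative side. In particular, all conditional moments $\langle|x|^k|\pm\rangle$ are bounded.

*Step 2: the coupling to the signal.* By (A2) and (A3),

$$\langle|U-U_*(y)|^2|y\rangle\le\frac{(N-1)\eta}{\kappa},\qquad |U_*(y)-ye|\le\frac{|\nabla\Phi_\lambda(ye)|}{\kappa}\le C(|\lambda|+y^2+|y|^3).$$

Since $e\cdot\mathcal T^{-1}b=b\cdot\ell/\mu$, it follows that

$$\Delta_M=\sqrt\varepsilon\,\Big[\frac{b\cdot\ell}{\mu}\int\hat j\,dx+O(\sqrt\varepsilon)\Big].\tag{15}$$

The same estimates show that $U\to0$ in probability, and (A1) bounds all its moments. Because $\nabla^2\Phi_0(0)e=0$, we conclude that $\langle\delta\rangle\to0$.

*Step 3: very strong and very weak noise.* The first bound in (4) gives $\varepsilon^2R\le C/\theta$ for all $\theta$.

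For small $\theta$, take $y_0=\sqrt\varepsilon/2$. Equation (13) and the gap $1/10$ noted above give $P_0\le Ce^{-c/\theta}$. By (4) and (15), $\varepsilon^2R\le C\theta^{-1}e^{-c/\theta}$.

It therefore suffices to consider $\theta$ in a compact interval $[\theta_1,\theta_2]\subset(0,\infty)$.

*Step 4: the resonance region.* On this interval, (13) and (14) show that $\hat\rho$ converges to the normalized density $e^{-V_h/\theta}$, with exponential domination. They also give the tail bound

$$J(y)/\rho(y)\le C\sqrt\varepsilon .\tag{16}$$

Hence $\int J^2\delta/\rho\le C\varepsilon\langle\delta\rangle=o(\varepsilon)$, whereas $\int J^2/\rho=\varepsilon\int\hat J^2/\hat\rho\ge c\varepsilon$. By (5),

$$\varepsilon\,\mathcal E(w)=\frac{1+o(1)}{\theta\mu}\int\frac{\hat J^2}{\hat\rho}.\tag{17}$$

Inserting (15) and (17) into (2), and using dominated convergence, proves (a). ∎

*Proof of (b).* Put $\tau=t/\varepsilon^{3/2}$. The biased medium has $h=(n\cdot e)\tau+o(1)$, and its $\varepsilon$ changes only by a factor $1+o(1)$.

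By Step 3 it suffices to prove $R(t)<R(0)$ at each $\theta\in[\theta_1,\theta_2]$. For $\tau$ bounded away from zero this follows from (a) and (7). For small $\tau$ we need convergence of second derivatives, which we obtain from analyticity. Brackets now refer to the unbiased medium.

*Step 1: a Poincaré inequality.* We claim that

$$\mathrm{Var}f\le C\varepsilon\,\langle|\nabla f|^2\rangle.\tag{18}$$

Subtract a constant so that $\bar f(0)=0$. Since $p_\pm=1/2$, (16) gives

$$\int_0^{y_1}\bar f^2\rho\,dy=2\int_0^{y_1}\bar f\bar f'\Big(\int_y^{y_1}\rho\Big)dy\le C\sqrt\varepsilon\int_0^{y_1}|\bar f\bar f'|\,\rho\,dy .$$

The negative side is the same. By Cauchy–Schwarz, $\int_{-y_1}^{y_1}\bar f^2\rho\le C\varepsilon\int_{-y_1}^{y_1}\bar f'^2\rho$. On this slab $\delta$ is bounded, so (6) and the bound on $\mathrm{Var}(f|y)$ give

$$\langle f^2;|y|\le y_1\rangle\le C\varepsilon\langle|\nabla f|^2\rangle .$$

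Next, expand $\langle|2\eta\nabla f-f\nabla\Phi|^2\rangle\ge0$ and integrate by parts:

$$\big\langle f^2\,(|\nabla\Phi|^2/\eta-2\,\mathrm{tr}\nabla^2\Phi)\big\rangle\le4\eta\langle|\nabla f|^2\rangle .$$

By (A1), the factor multiplying $f^2$ is at least $-C$ everywhere, and at least 1 for $|y|>y_1$ if $y_1$ is large. This controls the region outside the slab and proves (18).

*Step 2: analyticity in the bias.* The biased generator is $\mathcal L+t\,\mathcal Tn\cdot\nabla$. Its Poisson solution $w_t$, normalized by $\langle w_t\rangle=0$, satisfies

$$\eta\langle\nabla f\cdot\mathcal T^T\nabla w_t\rangle-t\langle f\;\mathcal Tn\cdot\nabla w_t\rangle=\langle fY\rangle\qquad\text{whenever }\langle f\rangle=0 .$$

By (18), the second term is at most $C|t|\sqrt\varepsilon\,\|\nabla f\|\,\|\nabla w_t\|$, where the norms are those of $L^2$. The first term is coercive with constant $\eta s=\varepsilon^2\theta s$.

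Hence, for complex $\tau$ in a disc independent of $\varepsilon$ and $\theta$, the Lax–Milgram theorem gives a unique solution. It is analytic in $\tau$, and $\|w_t\|\le C/\varepsilon$.

A Poincaré inequality implies exponential integrability of Lipschitz functions [17]. Thus the centred variable $n\cdot U/\sqrt\varepsilon$ has a uniformly bounded exponential moment. On a smaller disc, the weight $e^{t\,n\cdot U/\eta}$ is therefore analytic in $L^2$ and within $1/2$ of 1.

It follows that the biased covariances $\varepsilon^{-1/2}\mathrm{Cov}_t(Y,M)$ and $\varepsilon\,\mathrm{Cov}_t(Y,w_t)$ are analytic and uniformly bounded on this disc.

*Step 3: conclusion.* For real $\tau$ these two functions converge, by (15) and (17), and the second has a positive limit. By Vitali's theorem, applied along any sequence on which $\theta$ converges, their derivatives converge too. So $\varepsilon^2R$ converges in $C^2$ near $\tau=0$, uniformly in $\theta$.

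By (7), $\partial_h^2G(0,\theta)<0$. Thus $R$ is strictly concave in $\tau$ on a fixed neighbourhood of zero. It is also even in $\tau$, by the symmetry $U\to-U$. Therefore $R(t)<R(0)$ on that neighbourhood for $t\neq0$. ∎

Part (a) gives the rule of [4] for any parameter that tilts the NEP at first order. Suppose that $(a,\varepsilon)$ are local coordinates in a plane of parameters $(\lambda_1,\lambda_2)$, and that $\partial a/\partial\lambda_1\ne0$ at the cusp. Sweep $\lambda_1$ across the bistable window at fixed $\lambda_2$.

The window has width of order $\varepsilon^{3/2}$, so $\varepsilon$ changes across it only by a factor $1+O(\sqrt\varepsilon)$. By (11) and (12), every optimum in the window has $h\to0$. *Its distance from the equal-depth point is a vanishing fraction of the window, and the equal-depth point attains the optimal $R_{\max}$ up to a factor $1+o(1)$.*

Part (b) covers the standard array $\dot u=D\Delta u+u-u^3+t$ on a connected lattice with periodic or Neumann boundaries. Rescaling $u$ by $\sqrt D$ and time by $1/D$ gives unit coupling, $\varepsilon\propto1/D$, and bias $tD^{-3/2}$. For all sufficiently large $D$, zero bias is therefore the exact and unique optimum in any prescribed bounded range of $t$.

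### D. Enhancement due to asymmetry

The proof above used hard wells, and a parameter that changes the tilt faster than the barrier. We now show that neither feature can simply be dropped. The softness of the confinement is known to affect SR in symmetric systems [18]. Here it reverses the effect of a bias.

**Theorem 3.** *Let $\Lambda>1$ be arbitrary.*

*(a) There is a scalar medium with an odd reaction term, and a uniform bias $t_*$, such that the medium is bistable for all $0\le t\le t_*$ and $R_{\max}(t_*)>\Lambda R_{\max}(0)$.*

*(b) There is a cubic medium that is bistable for diffusivities in an interval $[D_1,D_2]$, whose wells have equal depth only at $D_1$, and for which $R_{\max}(D_2)>\Lambda R_{\max}(D_1)$.*

*Proof of (a).* Choose a smooth even function $V$ such that

- $V''<0$ on $(-1,1)$, and $V''\ge0$ elsewhere;
- $V'(1)=-2$, and $V'(u)=1$ for $u\ge2$.

For small $\zeta>0$ set $\psi(u)=V(u)+\zeta u^2/2-tu$. Consider $\dot u=D\Delta u-\psi'(u)$ on any connected lattice of $N$ sites with Neumann boundaries. Let $y$ be the spatial mean, and let the signal act uniformly, so that $M=Ny$.

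Fix $D$ so large that (A2) holds for all $\zeta\le1$. The constants below do not depend on $\zeta$.

The minimizers $U_*(y)$ are homogeneous, so $\varphi=N\psi$. For small $\zeta$ and $0\le t\le t_*:=1+2\zeta$, the function $\psi$ has exactly two minima and one maximum. The medium is thus bistable.

The transverse Hessian lies between two fixed positive constants. Therefore $\rho$ equals the normalized density $e^{-N\psi/\eta}$ up to factors bounded above and below. Also $\delta\le C$, so (5) gives $R\ge cG/\eta$.

At $t=0$ and $\eta\le1$ we have $\Delta_M\le C$, because $\psi'\ge1$ beyond $u=2$. For a small fixed $y_0$ we also have $P_0\le Ce^{-c/\eta}$ and $1-P_0\ge c$. The two bounds in (4) then give

$$R_{\max}(0)\le C .$$

At $t=t_*$, add a constant so that $\psi(2)=0$. Then:

- $\psi\ge0$ everywhere, and $\psi\le B$ on $[-2,2]$ for a constant $B$;
- $\psi=\zeta(u-2)^2/2$ for $u\ge2$;
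- $\psi'\le-2$ for $u\le-2$.

Choose $\eta=4NB/\ln(1/\zeta)$. The right well then has width $l=\sqrt{\eta/N\zeta}$, and $e^{NB/\eta}=\zeta^{-1/4}\le l$ for small $\zeta$. The integral of $e^{-N\psi/\eta}$ is of order $l$. Consequently $p_+\ge c$, $p_-\ge c\,\zeta^{1/4}/l$ and $\int j\ge cl$.

We bound $\int j^2/\rho$ on three intervals.

- On $[2,\infty)$ we have $j/\rho\le Cl$, and the contribution is at most $Cl^2$.
- On $[-2,2]$ we have $j\le1$ and $1/\rho\le Cl\zeta^{-1/4}$, and the contribution is at most $Cl^2$.
- On $(-\infty,-2]$ we have $j/\rho\le C\eta/p_-$, and the contribution is at most $C\eta^2/p_-\le Cl^2$.

Hence $G\ge c$, and

$$R_{\max}(t_*)\ge c\ln(1/\zeta).$$

Letting $\zeta\to0$ proves (a). ∎

The same lower bound holds for any output threshold in $[-1,1]$. In particular, it holds if the threshold follows the saddle as the bias changes.

*Proof of (b).* Take $f=u-u^3$ on a connected lattice, with a uniform signal. Impose the boundary value $\alpha$ and add a uniform source $\alpha k$. With $\Delta$ the Dirichlet Laplacian, this adds the force $\alpha(-D\Delta\mathbf 1+k\mathbf 1)$.

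At $\alpha=0$ bistability begins at some $D_c$. For $D$ slightly below $D_c$ the attractors are $\pm u^D$, where $u^D/\sqrt{D_c-D}$ is positive and smooth in $D$ up to $D_c$. Using $-D\Delta u^D=f(u^D)$, we find that the difference of the well depths is

$$2\alpha\Big(\sum_iu_i^D\Big)\,[\,1+k-H(D)\,]+O(\alpha^2),\qquad H(D)=\frac{\sum_i(u_i^D)^3}{\sum_iu_i^D}.$$

The function $H$ is $D_c-D$ times a smooth positive function, so $H'<0$ near $D_c$.

Choose $D_1<D_2$ near $D_c$ with $(D_c-D_1)^2=2\Lambda(D_c-D_2)^2$. For small $\alpha\ne0$, the implicit function theorem gives a value of $k$ for which the depths are equal at $D_1$. Since $H'<0$, they are unequal in the rest of $[D_1,D_2]$.

As $\alpha\to0$, $h\to0$ at both ends of the interval, while $\varepsilon$ is asymptotically proportional to $D_c-D$. By (12), $R_{\max}(D_2)/R_{\max}(D_1)$ is as close to $2\Lambda$ as we wish, provided $D_1$ is close to $D_c$ and $\alpha$ is small. ∎

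## IV. Conclusions

We have studied the symmetry rule of [4,5] at the resonance peak itself, using the exact adiabatic SNR.

For one mode with quartic or harder wells, the rule holds at every noise intensity, with the explicit loss (7). For lattice media satisfying (A1)–(A3), it holds asymptotically near the onset of bistability, for any parameter that tilts the NEP at first order. The lattice, the nonlocal coupling and the non-gradient part of the flow enter the leading law (12) only through $K$, $\varepsilon$ and $h$. For odd reaction terms, zero bias is the exact optimum at a finite distance from onset.

The rule is not a general law. A bias can widen a soft well, and a change of diffusivity can lower the barrier while hardly tilting the NEP. Either effect can gain an arbitrarily large factor. In Theorem 3(a) the two transition rates are equal at zero bias, so the equal-rate condition of [9] is not a general criterion either.

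Several questions remain open. We have located the maximum, but have not proved that $R_{\max}$ decreases monotonically with asymmetry. Theorem 2 concerns finite lattices and smooth reaction terms, and gives no explicit size for the neighbourhood of the cusp. It therefore does not decide the particular piecewise-linear continuum example computed in [4]. Finite signal frequencies and amplitudes are also outside the present analysis.
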